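# The Structure of Equilibria in Adversarial Hypothesis Testing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-sample structure of Nash equilibria in the nonzero-sum hypothesis testing games of Yasodharan and Loiseau, without their separation assumption. For generic games whose attacks form finitely many strictly convex families, all equilibria have the same limit, and a greedy sequence of information projections computes it. The defender's acceptance region converges to a polytope. The attacker's support converges to finitely many distributions, whose probabilities have explicit exponential rates. We prove a corresponding theorem for a sequential game, and give a criterion for the equilibrium test to be Wald's sequential probability ratio test. The method also gives the large-sample form of least favorable priors and minimax tests in classical composite testing.

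## 1 Introduction

A detector used in a security application faces data chosen by an opponent who wants to pass unnoticed. Disguise has a price, so the opponent need not choose the attack that is hardest to detect. To know which detector to use and which attacks to expect, one has to solve a game.

Yasodharan and Loiseau [22] introduced such a game. A normal user draws samples from a distribution $p$, an attacker pays $c(q)$ to draw them from $q\in Q$, and a defender decides who produced them. They assumed that there is a unique cheapest attack $q^*$, and that every attack is closer to $q^*$ than to $p$ in relative entropy. The attacker's strategy then concentrates at $q^*$, and the error exponent is that of a classical test of $p$ against $q^*$. They left open the structure of the equilibrium. They also asked whether a defender who chooses the sample size should use a sequential probability ratio test (SPRT).

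In this paper we address both questions. Our contributions are as follows.

1. We give a finite cutting procedure and prove that, when it meets no ties, it computes the limit of *every* sequence of equilibria: the support, the exponential rates of the weights, and the acceptance region (Theorem 4.1). Neither of the two assumptions above is needed. The procedure succeeds for almost every game built from finitely many strictly convex sets, including almost every finite game (Proposition 4.1).
2. We prove the corresponding result for exact equilibria of a sequential game (Theorem 4.2).
3. We show that the sequential defender does not use an SPRT if some affordable attack is closer to $p$ than to $q^*$. If all are closer to $q^*$ and the minimum of $c$ is nondegenerate, the defender uses exactly an SPRT (Theorem 4.3).
4. We obtain the limiting least favorable priors and optimal rules for most powerful tests of a composite null, and for minimax testing among any number of generic finite composite hypotheses (Appendix A).

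The main difficulty is that the test is shaped by attacks of exponentially small probability. Neither the weak limit of the attacker's strategy nor the error exponent determines them. We therefore work with the whole large deviation rate function of that strategy.

### 1.1 Related Work

Dritsoula et al. [7] characterize the equilibria of a classification game in which the attacker chooses a feature vector directly. Barni and Tondi [3] and Brandão et al. [4] obtain error exponents for zero-sum testing problems. Zhang and Zou [23] and Pan et al. [17] exhibit asymptotic equilibria of sequential testing games. Our results concern all exact equilibria.

In statistics, the attacker's strategy is a least favorable prior [14, 15]. It is known explicitly under special structure, such as stochastic ordering [12]. Error exponents and their refinements are known for finite families [11, 13, 16] and for convex classes [19]. The priors themselves are usually found numerically [1, 8]. We know of no earlier description of their limiting supports and weights for generic finite families.

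Schwarz [18] found the asymptotic shape of Bayes sequential tests for a fixed prior, and Lemma 4.4(a) below is his argument. At equilibrium the prior varies with the sampling cost, which changes the shape. Mixture tests with fixed weights are studied in [9]. We also use the geometry of information projections [5]. Our induction resembles the proof that an acyclic dominance relation has a unique stable set [20].

## 2 Basic Setup and Hypothesis Testing Background

Let $\Delta$ be the simplex of distributions on $\{0,\dots,d-1\}$. Interiors, translations and Lebesgue measure refer to its affine hull. We write $D$ for relative entropy and $D(A\|q)=\min_{\mu\in A}D(\mu\|q)$. For $p,q$ of full support put $\ell_q=\log(q/p)\in\mathbb R^d$, so that
$$\langle\mu,\ell_q\rangle=D(\mu\|p)-D(\mu\|q).\tag{2.1}$$
Given a prior $\sigma$ on alternatives, a sample with count vector $x$ has log-likelihood ratio
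$$W_\sigma(x)=\log\int e^{\langle x,\ell_q\rangle}\sigma(dq).$$

We use two standard tools.

**Method of types** [6, Section 2.1]. Words of length $n$ have at most $(n+1)^d$ types. Under $q$, the type $\mu$ has probability between $(n+1)^{-d}e^{-nD(\mu\|q)}$ and $e^{-nD(\mu\|q)}$.

**Subsequential large deviations** [6, Lemma 4.1.23 and Theorem 4.3.1]. Let $\sigma_n$ be probability measures on a compact metric space, and let $v_n\to\infty$. Along a subsequence they satisfy a large deviation principle at speed $v_n$, with a lower semicontinuous rate $I\ge0$. For continuous $f$,
$$v_n^{-1}\log\int e^{v_nf}d\sigma_n\to\max(f-I).$$
Along a further subsequence the supports converge in Hausdorff distance to a compact set $S$, and $I=\infty$ off $S$. We call $(S,I)$ a *limit profile*.

## 3 Hypothesis Testing Games in the Bayesian Framework

### 3.1 Problem Formulation

A test *accepts* when it declares that there is no attack. Let $\alpha$ be its probability of rejecting under $p$, and $\beta(q)$ its probability of accepting under $q$. Tests may be randomized. Fix $\gamma>0$.

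In the game $\mathcal G^B(n)$ of [22], the defender chooses a test on $n$ independent samples and the attacker chooses $q\in Q$. The utilities are
$$u^A=\beta(q)-c(q),\qquad u^D=-\beta(q)-\gamma\alpha .$$
An equilibrium consists of a probability measure $\sigma_n$ on $Q$ and a test $\varphi_n$. One exists by Glicksberg's theorem [10, 22].

In the sequential game $\mathcal G^S(\delta)$, the test also has a stopping time $\tau$, and each sample costs $\delta$. For a fixed $\kappa\ge0$, the utilities are
$$u^A=\beta(q)-c(q)+\kappa\delta\,\mathbb E_q\tau,\qquad u^D=-(\beta(q)+\delta\,\mathbb E_q\tau)-\gamma(\alpha+\delta\,\mathbb E_p\tau).$$

We normalize $\min c=0$ and use the following assumptions.

- **(B1)** $Q$ is compact, $p\notin Q$, and $p$ and all members of $Q$ have full support.
- **(B2)** $c$ is continuous, and every point with $c=1$ is a limit of points with $c<1$.
- **(B3)** $c$ has a unique minimizer $q^*$.

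Assumptions (B1) and (B2) hold throughout, and (B3) only where stated. A function has at most countably many local minimum values, so (B2) excludes at most countably many multiples of a continuous cost.

### 3.2 Model Discussion

Passing the test is worth $1$ to the attacker. We call the attacks in $K=\{c\le1\}$ *affordable*, those in $Z=\{c=0\}$ *free*, and those in $K\setminus Z$ *costly*. The limits we obtain depend on $c$ only through $Z$ and $K$.

The case $c\equiv0$ of $\mathcal G^B(n)$ is classical minimax testing of $p$ against $Q$, and it is included. In the sequential game, $\kappa>0$ describes an attacker who gains from delay.

## 4 Main Results

### 4.1 Two Cutting Procedures

For a set $P$ cut from $\Delta$ by linear inequalities, $P^\circ$ denotes the points of $\Delta$ that satisfy them all strictly.

**Procedure I.** Start with $P_0=\Delta$ and $E=\infty$. Let $r(q)$ be the current value of $E$ if $q$ is free, and $0$ if $q$ is costly. After $k$ steps, a *candidate* is a pair $(q,\mu)$ with
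$$q\in K\setminus\{q_1,\dots,q_k\},\qquad \mu\in P_k,\qquad D(\mu\|q)\le r(q).$$
Its *level* is $\max\{D(\mu\|p),D(\mu\|q)\}$. Stop if there is no candidate. Otherwise:

1. Take a candidate $(q_{k+1},\mu_{k+1})$ of least level $\lambda_{k+1}$.
2. If $q_{k+1}$ is the first free attack chosen, set $E=\lambda_{k+1}$.
3. Put $I_{k+1}=\lambda_{k+1}-r(q_{k+1})$ and $P_{k+1}=P_k\cap\{\mu:\langle\mu,\ell_{q_{k+1}}\rangle\le I_{k+1}\}$.

A costly step takes the remaining attack nearest to $p$. It cuts along the tangent, at that attack, to the relative entropy sphere around $p$. Levels never decrease, and $p\in P_k^\circ$ for all $k$.

Call a point $\nu$ *exposed* if $\nu\in K$, or if $E<\infty$ and $D(\nu\|q)<E$ for some $q\in Z$. The procedure is **regular** if it stops after finitely many steps, say $N$, and at every step:

- **(R1)** exactly one candidate attains the least level;
- **(R2)** unless the step sets $E$, the point $\mu_{k+1}$ is a limit of exposed points of $P_k^\circ$.

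**Procedure II.** The input is an affine function $m$ on $\Delta$, and a set $P_0$ cut from $\Delta$ by at most one linear inequality. We require that $p\in P_0$, $m(p)>0$, $P_0^\circ\neq\emptyset$, and $m>0$ on $P_0^\circ$.

The candidates are the points $q\in(K\cap P_k)\setminus\{q_1,\dots,q_k\}$, with level $D(q\|p)/m(q)\in(0,\infty]$. While there are candidates, take one, $q_{k+1}$, of least level $\lambda_{k+1}$, and put
$$P_{k+1}=P_k\cap\{\mu:\langle\mu,\ell_{q_{k+1}}\rangle\le\lambda_{k+1}m(\mu)\}.$$
This procedure is **regular** if it stops after $N<\infty$ steps, and each $q_{k+1}$ is the unique minimizer and is a limit of points of $K\cap P_k^\circ$.

Call a compact convex set *strictly convex* if the midpoint of any two of its distinct points is interior. Single points qualify.

**Proposition 4.1.** *Take $M$ strictly convex sets, and mark at least one as free. Translate them separately so that they lie in $\operatorname{int}\Delta\setminus\{p\}$, with sets of the same kind disjoint. Let $Z$ be the union of the free sets and $K$ the union of all the sets. For Lebesgue almost every such choice of translations, Procedure I is regular and $N\le M$. The same holds for Procedure II, with $m$ and $P_0$ fixed and no free sets.*

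The proof shows that in this case Procedure I amounts to at most $M^2$ convex programs in at most $2d$ variables.

### 4.2 Structure of Equilibrium for $\mathcal G^B(n)$

We first describe what every limit of equilibria must satisfy. Let $t_n$ be the attacker's equilibrium utility. Pass to a subsequence along which $\sigma_n$ has a limit profile $(S,I)$ at speed $n$, and $-n^{-1}\log t_n\to R$. Put
$$F(\mu)=\max_{s\in S}\{\langle\mu,\ell_s\rangle-I(s)\},\qquad A=\{\mu\in\Delta:F(\mu)\le0\}.$$
Let $\bar r=R$ on $Z$ and $\bar r=0$ elsewhere.

**Lemma 4.1.** *We have $S\subseteq K$, $0<R<\infty$, and:*

- *(L1) $I(z)=0$ for some $z\in Z$;*
- *(L2) $F\ge0$ on $K$, and $D(A\|q)\ge R$ for all $q\in Z$;*
- *(L3) $D(A\|s)=\bar r(s)$ for all $s\in S$.*

Condition (L2) says that no deviation pays. Condition (L3) says that the attacker is indifferent among the attacks in use. Together they determine the limit.

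**Lemma 4.2.** *If Procedure I is regular, then $S=\{q_1,\dots,q_N\}$, $I(q_j)=I_j$ for all $j$, and $R=E$.*

The idea is that an attack in use must touch the acceptance region, which limits how deeply it can cut. The lowest remaining candidate can then be removed only by its own cut. Our main result follows.

**Theorem 4.1.** *Suppose that Procedure I is regular, and let $(\sigma_n,\varphi_n)$ be any Nash equilibria of $\mathcal G^B(n)$. Then, as $n\to\infty$:*

1. *The support of $\sigma_n$ converges to $\{q_1,\dots,q_N\}$. If $Q$ is finite, it equals this set for large $n$.*
2. *Every sufficiently small fixed neighborhood of $q_j$ has probability $e^{-nI_j+o(n)}$.*
3. *The acceptance region converges to $P_N$. That is, $\varphi_n$ eventually accepts all types in any compact subset of $P_N^\circ$, and rejects all types in any compact subset of $\Delta\setminus P_N$.*
4. *The attacker's utility is $e^{-nE+o(n)}$, and each $q\in Q$ is missed with probability $e^{-nD(P_N\|q)+o(n)}$.*

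*Remark 4.1.* The generalized likelihood ratio test uses every $q\in Q$, with a common threshold. The limiting equilibrium test uses only the selected attacks, each with its own threshold.

*Remark 4.2.* Some convexity is necessary for a finite limit. Suppose that the first step satisfies (R1) and selects a costly $q_1$ that is a limit of points of $K\cap P_1^\circ$. This happens when $K$ is strictly concave at $q_1$. Then the number of support points of $\sigma_n$ tends to infinity (Appendix B.3).

### 4.3 Structure of Equilibrium for $\mathcal G^S(\delta)$

Procedure II has a similar uniqueness property.

**Lemma 4.3.** *Suppose that Procedure II is regular. Let $S'\subseteq K\cap P_0$ be compact and let $b:S'\to(-\infty,\infty]$ be lower semicontinuous. Suppose that:*

- *(i) $\langle s',\ell_s\rangle\le b(s)m(s')$ for all $s,s'\in S'$ with $b(s)<\infty$;*
- *(ii) for each $\nu\in K\cap P_0^\circ$, some $s\in S'$ satisfies $\langle\nu,\ell_s\rangle\ge b(s)m(\nu)$.*

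*Then $S'=\{q_1,\dots,q_N\}$ and $b(q_j)=\lambda_j$.*

Put $L=\log(1/\delta)$. The next bounds are uniform in the prior.

**Lemma 4.4.** *Let $Q'$ be a compact set of full-support distributions containing $p$ and a neighborhood of $Q$. There is a constant $C$ such that the following hold for small $\delta$ and every prior $\sigma$ on $Q$.*

- *(a) A best response to $\sigma$ continues only if $|W_\sigma|\le L+C$, and stops only if $|W_\sigma|\ge L-\log L-C$. On stopping it accepts exactly when $W_\sigma<0$.*
- *(b) A test that continues only if $|W_\sigma|\le5L/4$ satisfies $\mathbb P_q(\tau>jCL^2)\le(3/4)^j$ for all $q\in Q'$ and integers $j\geq1$.*
- *(c) $\mathcal G^S(\delta)$ has a Nash equilibrium.*

For the rest of this section assume (B3), and take
$$m(\mu)=-\langle\mu,\ell_{q^*}\rangle=D(\mu\|q^*)-D(\mu\|p),\qquad P_0=\{m\ge0\}.\tag{4.1}$$

**Theorem 4.2.** *Suppose that Procedure II with (4.1) is regular, and let $\sigma_\delta$ be the attacker's strategy in any equilibrium of $\mathcal G^S(\delta)$. As $\delta\to0$, its support converges to $\{q^*,q_1,\dots,q_N\}$, and small fixed neighborhoods of $q_j$ have probability $\delta^{1+\lambda_j+o(1)}$. Moreover, locally uniformly in $x$,*
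$$\frac{W_{\sigma_\delta}(Lx)}L\to\max\Big\{\langle x,\ell_{q^*}\rangle,\ \max_j\big(\langle x,\ell_{q_j}\rangle-1-\lambda_j\big)\Big\}.$$
*The defender accepts when $W_{\sigma_\delta}/L$ reaches $-1+o(1)$ and rejects when it reaches $1+o(1)$.*

### 4.4 When Is the Equilibrium Test an SPRT?

An SPRT stops when the log-likelihood ratio of one fixed alternative against $p$ leaves an interval with $0$ in its interior. It may randomize at the endpoints.

Call $q^*$ *nondegenerate* if, on the intersection of $Q$ with some ball around $q^*$, one of the following holds:

- $c(q)\ge\eta\|q-q^*\|$ for some $\eta>0$;
- the intersection is convex and $c$ is strongly convex on it.

The next theorem needs no regularity.

**Theorem 4.3.** *Assume (B3).*

- *(a) Suppose that $q^*$ is nondegenerate and $D(q\|q^*)<D(q\|p)$ for all $q\in K$. Then for small $\delta$, in every equilibrium, the attacker plays a single distribution and the defender plays an SPRT against it.*
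- *(b) Suppose that $D(q\|q^*)>D(q\|p)$ for some $q\in K$. Then for small $\delta$, no equilibrium test is an SPRT against any alternative, in $Q$ or not.*
- *(c) In all cases, the defender's equilibrium loss is*
$$(1+o(1))\,\delta L\Big(\frac1{D(q^*\|p)}+\frac{\gamma}{D(p\|q^*)}\Big).$$

The loss in (c) is the same as for $Q=\{q^*\}$. A strategic attacker can thus force the defender to abandon the SPRT, but cannot increase the loss to first order.

## 5 Numerical Examples

The values below come from running the procedures, with natural logarithms.

**A binary example.** Take $p=0.5$, $Q=[0.6,0.9]$ and $c(q)=3|q-0.9|$. This example was simulated in [22] and lies outside the theory there.

Procedure I selects $q_1=0.6$ with $I_1\approx0.020$, and then $q_2=0.9$ with $E\approx0.311$. The defender's threshold therefore tends to $0.6$, whereas the likelihood ratio test against $q^*$ has threshold about $0.73$. The attacker plays near $0.6$ with probability $e^{-nI_1+o(n)}$, and near $0.9$ otherwise.

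In the sequential game the first probability becomes $\delta^{1+\lambda_1+o(1)}$ with $\lambda_1\approx0.069$, and the test is not an SPRT.

**A ternary example.** Let $p$ be uniform and let $q^*=(0.8,0.1,0.1)$ be free. Give arbitrary costs in $(0,1)$ to three further attacks.

| Attack | Distribution | Relative entropy to $p$ | Its cut keeps |
|---|---|---|---|
| $u$ | $(0.44,0.28,0.28)$ | $0.025$ | $\mu(0)\le0.44$ |
| $v$ | $(0.45,0.45,0.10)$ | $0.150$ | $\mu(2)\ge0.10$ |
| $w$ | $(0.08,0.84,0.08)$ | $0.548$ | $\mu(1)\le0.84$ |

The procedure selects $u$, then $q^*$ at level $0.314$, then $w$. For large $n$ the attacker uses $w$ and never $v$, although $v$ is much closer to $p$ and may be cheaper.

If $u$ is removed from the game, the procedure selects $q^*$ at level $0.126$, and then $v$. Now $w$ is never used.

## 6 Concluding Remarks

The equilibria of regular testing games converge to the output of a short geometric procedure. The same mechanism governs fixed-sample games, sequential games and classical least favorable priors.

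Our description is asymptotic. For infinite $Q$ it identifies shrinking clusters of support points, and does not say that each cluster is a single atom. We have not determined the limit for irregular games, which include some with flat faces and the concave case of Remark 4.2. Theorem 4.3 also leaves open the boundary case $\max_Km=0$. These cases appear to require estimates below the exponential scale.

## A Neyman-Pearson and Minimax Formulations

### A.1 The Neyman-Pearson Game

Fix $\varepsilon\in(0,1)$. In the Neyman-Pearson game of [22], the defender minimizes $\beta$ subject to $\alpha\le\varepsilon$. The attacker's utility is again $\beta-c$.

**Theorem A.1.** *Assume (B3), and suppose that Procedure II is regular for $m\equiv1$ and $P_0=\{\mu:\langle\mu-p,\ell_{q^*}\rangle\le0\}$. Along any sequence of equilibria, the attacker's support converges to $\{q^*,q_1,\dots,q_N\}$ and the acceptance region converges to $P_N$. Small fixed neighborhoods of $q_j$ have probability $e^{-n(D(p\|q^*)+\lambda_j)+o(n)}$.*

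### A.2 Most Powerful Tests of a Composite Null

Consider minimizing $\alpha$ subject to $\beta\le\varepsilon$ on $Q$. This is the most powerful level-$\varepsilon$ test of the null $Q$ against the alternative $p$. By duality [14, 15], a least favorable prior $\sigma_n$ exists. Every optimal test compares $W_{\sigma_n}$ with a threshold and has $\beta=\varepsilon$ on the support of $\sigma_n$.

**Theorem A.2.** *Suppose that Procedure II is regular for $K=Q$, $m\equiv1$ and $P_0=\Delta$. Then the support of $\sigma_n$ converges to $\{q_1,\dots,q_N\}$, with mass $e^{-n(\lambda_j-\lambda_1)+o(n)}$ near $q_j$. The region in which the test decides for $p$ converges to $P_N$.*

### A.3 Several Composite Hypotheses

Let $\Theta$ be a finite set of distinct full-support distributions. Each carries a label, and at least two labels occur. Call two distributions *rivals* if their labels differ. A rule guesses the label from $n$ samples, and a minimax rule minimizes the largest error probability. Put
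$$E=\min_{s,s'\text{ rivals}}\ \min_\mu\max\{D(\mu\|s),D(\mu\|s')\}.$$
For $J:\Theta\to[0,\infty]$ let $H_J(\mu)=\min_s\{D(\mu\|s)+J(s)\}$. The *cell* $V_J(s)$ is the polytope on which $s$ attains this minimum.

Start with $J=0$ on a pair attaining $E$, and $J=\infty$ elsewhere. A candidate is a pair $(q,\mu)$ such that $J(q)=\infty$, $D(\mu\|q)\le E$, and $\mu$ lies in the cell of a rival of $q$. Its level is $H_J(\mu)$. While there are candidates, take one of least level $\lambda$ and set $J(q)=\lambda-E$.

**Theorem A.3.** *Fix the size and labels of $\Theta$. For Lebesgue almost every $\Theta$, with $J$ the final output, the following hold.*

1. *For large $n$, every least favorable prior has support $\{J<\infty\}$, and its weights are $e^{-nJ(s)+o(n)}$.*
2. *Every minimax rule eventually outputs the label of $s$ on any compact subset of the interior of $V_J(s)$.*

## B Proofs

### B.1 Proof of Proposition 4.1

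We use the following fact.

**(N)** If $f$ is an extended-valued convex function on a Euclidean space and $\inf f<\lambda<\infty$, then $\{f=\lambda\}$ is null.

Indeed, this set lies in the boundary of the convex set $\{f\le\lambda\}$.

Call the translated sets *pieces*. An *offer* of a piece $C$ is a pair $(q,\mu)\in C\times P_k$, with $D(\mu\|q)\le E$ if $C$ is free and $\mu=q$ otherwise. The offers of a piece form a compact convex set, on which the level is convex.

Consider an auxiliary procedure. At each step it takes an offer of least level among the unused pieces, and marks that piece as used. It updates $E$ and $P_k$ as Procedure I does, treating $q$ as free when its piece is free. It stops within $M$ steps, and its levels never decrease.

**Step 1: a piece has a unique best offer, and no other offer once it is used.** Let $(q,\mu)$ be the selected offer, with piece $C$ and level $\lambda$.

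Suppose that $C$ is not free. Then $q$ is the unique minimizer of $D(\cdot\|p)$ on $C\cap P_k$, and first-order optimality gives
$$\langle\nu,\ell_q\rangle\ge\lambda\qquad(\nu\in C\cap P_k).\tag{B.1}$$
If $C\cap P_{k+1}$ contained a second point, its midpoint with $q$ would be interior to $C$. Moving that midpoint slightly towards $p$ would contradict (B.1).

Suppose that $C$ is free, and let $E\le\lambda$ be the value after the step. We have:

**(O)** No $(q',\nu)\in C\times P_k$ has level at most $\lambda$ and $D(\nu\|q')<E$.

Otherwise, moving $\nu$ slightly towards $p$ would give an offer of level below $\lambda$.

By (O), $D(\mu\|q)=E$ and $q$ minimizes $D(\mu\|\cdot)$ on $C$. First-order optimality gives $\sum_iq'(i)\mu(i)/q(i)\le1$ for $q'\in C$. Also $\mu$ has full support: otherwise $D(\cdot\|q)$ has slope $-\infty$ from $\mu$ towards $p$, contrary to (O). By (2.1), $\mu\in P_{k+1}$.

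We claim that $D(\nu\|q')\ge E$ for all $(q',\nu)\in C\times P_{k+1}$. If this failed, Jensen's inequality would give
$$\langle\nu,\log(\mu/q)\rangle\le D(\nu\|q')+\log\sum_i\frac{q'(i)\mu(i)}{q(i)}<E=\langle\mu,\log(\mu/q)\rangle .$$
Then $\nu_t=\mu+t(\nu-\mu)$ has $D(\nu_t\|q)<E$ for small $t>0$. Since $\nu_t\in P_{k+1}$, (2.1) gives $D(\nu_t\|p)<\lambda$. This contradicts (O).

Now suppose there were a second best offer before the step, or a second offer after it. Take its midpoint with $(q,\mu)$. If the two attacks are equal, strict convexity makes the divergence of the midpoint pair less than $E$. If they differ, the midpoint attack is interior to $C$, and moving it towards the second coordinate has the same effect. This contradicts (O) or the claim, respectively.

**Step 2: ties and tangencies are null.** Fix an ordered list of pieces used so far, and fix their translations. These determine $P_k$ and $E$.

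The least level of an unused piece is a convex function of its own translation, being a partial minimum of a jointly convex function. To define it for all translations, restrict the attack to $\Delta$. It vanishes when the piece contains $p$. By (N) and Fubini's theorem, two unused pieces almost never have the same finite least level.

A translate of $C$ meets $P_k$ but misses $P_k^\circ$ only if the translation lies on the boundary of the convex set $P_k-C$. This boundary is null.

For a free piece and finite $E$, the minimum of $D(\nu\|q)$ over $(q,\nu)\in C\times P_k$ is convex in the translation, with infimum $0$. By (N) it almost never equals $E$. So if the piece has an offer, it has one with $D(\nu\|q)<E$ and $\nu\in P_k^\circ$.

In both cases, convex combinations with the best offer give (R2). There are finitely many ordered lists, so the exceptional set is null.

**Step 3: the two procedures agree.** Every candidate is an offer of some piece, and that piece is unused by Step 1.

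Conversely, an offer of an unused piece cannot involve an earlier $q_j$. For pieces of the same kind this follows from disjointness. A costly $q_j$ lies in no free piece, and a free $q_j$ lies outside $P_k$ by Step 1. So such offers are candidates.

Finally, the selected offer cannot come from a non-free piece and have $q\in Z$. In that case $(q,q)$ would also be an offer of an unused free piece, which is a tie. Hence the procedures agree and (R1) holds.

**Procedure II.** As above, almost every translate that meets $P_k$ meets $P_k^\circ$. This gives a finite level and the required approximation. If $C$ has least level $\lambda$, its best point is the unique minimizer of $D(\cdot\|p)-\lambda m$ on $C\cap P_k$, with value $0$. Thus (B.1) becomes $\langle\nu,\ell_q\rangle\ge\lambda m(\nu)$, and the same midpoint argument gives $C\cap P_{k+1}=\{q\}$.

For fixed $\lambda>0$, the minimum of $D(\cdot\|p)-\lambda m$ on $C\cap P_k$ is convex in the translation. It is negative when the piece contains $p$. So ties are null by (N). ∎

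### B.2 Proof of Lemma 4.1

Write $\beta_n$ for the miss probability of $\varphi_n$. This test accepts when $W_{\sigma_n}<\log\gamma$ and rejects when $W_{\sigma_n}>\log\gamma$. The functions $W_{\sigma_n}(n\mu)/n$ have a common Lipschitz constant, so they converge uniformly to $F$.

The function $F$ is convex and $F(p)<0$, so $A$ is the closure of $\{F<0\}$. For $s_n\to s$ in $Q$, the method of types gives
$$-n^{-1}\log\beta_n(s_n)\to D(A\|s),\qquad\text{and }\beta_n(s_n)\to1\text{ if }F(s)<0.\tag{B.2}$$

The attacker's equilibrium condition is
$$\beta_n\le c+t_n\text{ on }Q,\quad\text{with equality on the support of }\sigma_n.\tag{B.3}$$
Also $t_n\ge0$, because a free attack is available.

The defender could accept only the types in a small fixed ball around $p$. Both errors of this *ball test* are exponentially small, uniformly on $Q$. Therefore
$$t_n+\int c\,d\sigma_n=\int\beta_n\,d\sigma_n\to0.$$
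Any weak limit point of $\sigma_n$ is thus carried by $Z$. The large deviation upper bound shows that $I$ vanishes on its support, which proves (L1).

If $c(q)<1$, then (B.2) and (B.3) give $F(q)\ge0$. This extends to $K$ by (B2). If $q\in Z$, they give $D(A\|q)\ge R$. This proves (L2).

For $s\in S$ take support points $s_n\to s$. Then $1\ge\beta_n(s_n)\ge\max\{c(s_n),t_n\}$. Hence $s\in K$ and $D(A\|s)\le R$, with $D(A\|s)=0$ if $c(s)>0$. Together with (L2), this proves (L3).

Finally, $R=D(A\|z)$ is finite. It is positive because $F(z)\ge D(z\|p)>0$. ∎

### B.3 Proofs of Lemma 4.2, Theorem 4.1 and Remark 4.2

The costly points of $S$ lie in the closed set $A$, which is disjoint from the closed set $Z$. So $\bar r$ is continuous on $S$.

We show by induction on $k$ that $I(q_j)=I_j$ for $j\le k$, and that $R=E$ once $E$ has been set. Assume this for $k$, so that $A\subseteq P_k$. Put $S_k=S\setminus\{q_1,\dots,q_k\}$.

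For $s\in S_k$, use (L3) to choose $\mu_s\in A$ with $D(\mu_s\|s)=\bar r(s)$. Then $(s,\mu_s)$ is a candidate. By (2.1) its level is at most $I(s)+\bar r(s)$. If the procedure stops here, it follows that $S_k=\emptyset$. Otherwise let $(q,\mu)$ be the selected candidate and $\lambda$ its level. Then
$$I(s)\ge\lambda-\bar r(s)\qquad(s\in S_k).\tag{B.4}$$

**Case 1: the step sets $E$.** The point $z$ of (L1) lies in $S_k$, so $R\ge\lambda$.

Suppose that $R>\lambda$. Since $D(\mu\|q)\le\lambda$, (L2) gives $\mu\notin A$. Hence $\langle\mu,\ell_s\rangle>I(s)$ for some $s$, and $s\in S_k$ because $\mu\in P_k$.

- If $s$ is costly, then $\lambda\ge D(\mu\|p)\ge\langle\mu,\ell_s\rangle>I(s)\ge\lambda$, which is impossible.
- If $s$ is free, then $D(\mu\|s)<D(\mu\|p)\le\lambda$. Moving $\mu$ towards $p$ gives a candidate of level below $\lambda$, which is also impossible.

Thus $R=\lambda$. The candidate $(z,\mu_z)$ now has level at most $\lambda$. By (R1), $q=z$, and so $I(q)=0=I_{k+1}$.

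**Case 2: any other step.** We first note that
$$D(\mu\|p)=\lambda,\qquad D(\mu\|q)=\bar r(q).\tag{B.5}$$
This is clear for costly $q$. Candidate sets decrease, so (R1) makes the levels strictly increasing. For free $q$ we therefore have $E<\lambda$, which gives the first equality. The second holds because otherwise $\mu$ could be moved towards $p$.

By (R2), take exposed points $\nu_i\in P_k^\circ$ converging to $\mu$. By (L2), $F(\nu_i)\ge0$. So there are $s_i\in S$ with $\langle\nu_i,\ell_{s_i}\rangle\ge I(s_i)$, and $s_i\in S_k$ because $\nu_i\in P_k^\circ$. Pass to a subsequence with $s_i\to s\in S$. Lower semicontinuity and (B.4) give
$$\langle\mu,\ell_s\rangle\ge\max\{I(s),\ \lambda-\bar r(s)\}.\tag{B.6}$$

The point $s$ is not an earlier $q_j$, because
$$\langle\mu,\ell_{q_j}\rangle\le\lambda_j-\bar r(q_j)<\lambda-\bar r(q_j).$$
By (2.1), (B.5) and (B.6), $D(\mu\|s)\le\min\{\lambda,\bar r(s)\}$. So $(s,\mu)$ is a candidate of level $\lambda$, and (R1) gives $s=q$.

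Now (B.5) and (B.6) give $I(q)\le\lambda-\bar r(q)$, and (B.4) gives the reverse inequality. This completes the induction. The procedure cannot stop before $E$ is set, since $(z,p)$ is a candidate until then. Lemma 4.2 follows.

Every subsequence of equilibria thus has a further subsequence with the same $(S,I,R)$, and $A=P_N$. Parts 1 and 2 of Theorem 4.1 follow from the definition of a limit profile. Part 3 follows from the uniform convergence to $F$. Part 4 follows from $R=E$ and (B.2).

For Remark 4.2, apply Case 2 at $k=0$ with $\nu_i\in K\cap P_1^\circ$. It gives $I(q_1)=I_1$ and points $s_i\to q_1$ of $S$. None equals $q_1$, since $\langle\nu_i,\ell_{q_1}\rangle<I_1$. So every limit support is infinite, and the support sizes have no bounded subsequence. ∎

### B.4 Proof of Lemma 4.3

Assume that $q_j\in S'$ and $b(q_j)=\lambda_j$ for $j\le k$. By (i), $S'\subseteq P_k$, so every other point of $S'$ is a candidate. If there are no candidates, we are done.

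Otherwise let $q$ be the selected point and $\lambda$ its level. This level is finite because $K\cap P_k^\circ$ is nonempty. Taking $s'=s$ in (i) gives $b(s)\ge\lambda$ for every candidate $s\in S'$.

Choose $\nu_i\in K\cap P_k^\circ$ converging to $q$, and let $s_i$ be given by (ii). No $s_i$ is an earlier $q_j$. A limit point $s$ of the $s_i$ therefore satisfies
$$\langle q,\ell_s\rangle\ge m(q)\max\{\lambda,b(s)\}.$$
Since $\lambda m(q)=D(q\|p)$, (2.1) forces $s=q$ and $b(q)\le\lambda$. Hence $q\in S'$ and $b(q)=\lambda$. ∎

### B.5 Proof of Lemma 4.4

**(a)** Up to a constant factor, the defender minimizes a Bayes risk with unit error loss and sampling cost $\delta$. At any history, the conditional risk of stopping with the more likely hypothesis is
$$\big(1+e^{|W_\sigma-\log\gamma|}\big)^{-1}.$$
Continuing costs at least $\delta$. Optimal continuation costs at most $O(\delta L)$, because the ball test on $O(L)$ fresh samples has both errors below $\delta$. A best response is conditionally optimal at every history it reaches, which gives (a).

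**(b)** Let $w$ be $C_1Lp$ rounded down coordinatewise. For a large constant $C_1$ we have $\langle w,\ell_s\rangle\le-3L$ for all $s\in Q$. Hence $W_\sigma(x+w)\le W_\sigma(x)-3L$. So $x$ and $x+w$ never both lie in $B=\{|W_\sigma|\le5L/4\}$.

From a history with counts $x$, draw $T\sim\mathrm{Poisson}(C_2L^2)$ further samples from $q\in Q'$. Their count vector $Y$ has independent Poisson coordinates. A Poisson law of mean $\lambda$ is within total variation $\lambda^{-1/2}$ of its shift by one. For large $C_2$, the laws of $Y$ and $Y+w$ are therefore within $1/4$.

Since $\mathbb P(x+Y\in B)+\mathbb P(x+Y+w\in B)\le1$, we get $\mathbb P(x+Y\in B)\le5/8$. Also $\mathbb P(T>8C_2L^2)\le1/8$. So the test survives another $\lceil8C_2L^2\rceil$ samples with probability at most $3/4$. Iterating gives (b).

**(c)** Describe a test by its probabilities, given the data, of accepting at, rejecting at, or continuing past each finite word. These arrays form a compact convex set in the product topology. For fixed $\sigma$ the loss is a nonnegative linear series in the array. It is lower semicontinuous, so best responses exist.

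By (a) and (b), all best responses lie in the compact convex set $\mathcal T$ of tests obeying the tail bound in (b). On $Q\times\mathcal T$ the series for both utilities converge uniformly, so the utilities are jointly continuous. They are affine in the test and in $\sigma$. Glicksberg's fixed point theorem [10] gives an equilibrium with the defender restricted to $\mathcal T$. Since $\mathcal T$ contains the unrestricted best responses, this is an equilibrium of $\mathcal G^S(\delta)$. ∎

### B.6 Proof of Theorem 4.2

Regularity is used only in the last paragraph. Take a sequence $\delta\to0$ along which $\sigma_\delta$ has a limit profile $(S,a)$ at speed $L$. Then, locally uniformly,
$$W_{\sigma_\delta}(Lx)/L\to G(x)=\max_{s\in S}\{\langle x,\ell_s\rangle-a(s)\}.$$
The function $G$ is convex and $G(0)=0$.

Under $s_\delta\to s$, the counts at time $\lfloor tL\rfloor$, divided by $L$, converge in probability to $ts$, locally uniformly in $t$. Lemma 4.4(a) gives two consequences.

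- **(S1)** If $G(ts)<-1$ for some $t$, then $\beta(s_\delta)\to1$. Indeed, convexity keeps $G\le0$ earlier on the ray, so with high probability the test stops by time $tL$ without rejecting.
- **(S2)** If $G(ts)>-1$ for all $t\ge0$ and $G(ts)\to\infty$, then $\beta(s_\delta)\to0$.

The ball test shows that $\int\beta\,d\sigma_\delta\to0$. Lemma 4.4(b) gives $\delta\,\mathbb E_q\tau\to0$ uniformly on $Q$. The attacker's utility is nonnegative, so both it and $\int c\,d\sigma_\delta$ tend to $0$. Hence $\sigma_\delta$ converges weakly to the point mass at $q^*$, and $a(q^*)=0$.

Moreover $\beta\le c+o(1)$ on $Q$, and $\beta=c+o(1)$ on the support. Therefore $S\subseteq K$, and the hypothesis of (S2) fails at every point of $S'=S\setminus\{q^*\}$. By (S1) and (B2),
$$G(t\nu)\ge-1\qquad(\nu\in K,\ t\ge0).\tag{B.7}$$

Let $s\in S'$ and put $b(s)=a(s)-1$. Since $G(ts)\ge-tm(s)$, we must have $m(s)\ge0$. As $m(q^*)<0$, the set $S'=S\cap P_0$ is compact.

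If $a(s)<\infty$, then $G(ts)\ge tD(s\|p)-a(s)\to\infty$. So $G(ts)\le-1$ for some $t$. For this $t$ we have $tm(s)\ge1$ and $tD(s\|p)\le b(s)$. Since $m$ is bounded, there is a constant $b_0>0$ with
$$a\ge1+b_0\quad\text{on }Q\setminus\{q^*\}.\tag{B.8}$$

We check (i) of Lemma 4.3. Suppose that $s,s'\in S'$, $b(s)<\infty$ and $\langle s',\ell_s\rangle>b(s)m(s')$. Then $G(ts')\to\infty$. When $tm(s')<1$, the term of $q^*$ gives $G(ts')>-1$. When $tm(s')\ge1$, the term of $s$ does. So the hypothesis of (S2) holds at $s'$, a contradiction.

We check (ii). Let $\nu\in K$ with $m(\nu)>0$. For $t>1/m(\nu)$ the term of $q^*$ is below $-1$. So (B.7) gives
$$\max_{s\in S'}\{t\langle\nu,\ell_s\rangle-a(s)\}\ge-1.$$
Letting $t\downarrow1/m(\nu)$ gives (ii).

Lemma 4.3 now yields $S'=\{q_1,\dots,q_N\}$ and $a(q_j)=1+\lambda_j$ for every limit profile. Together with Lemma 4.4(a), this proves the theorem. ∎

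### B.7 Proof of Theorem 4.3

It suffices to argue along a sequence as in B.6.

**(a)** Here $K\cap P_0=\emptyset$, so the support shrinks to $q^*$. By Jensen's inequality, $W_{\sigma_\delta}(x)\ge\langle x,g_\delta\rangle$, where $g_\delta=\int\ell_s\,d\sigma_\delta\to\ell_{q^*}$.

We have $\sum_i\sqrt{p(i)q^*(i)}<1$. So there is a ball $U\subseteq Q'$ around $q^*$ such that $\sum_iq(i)e^{-g_\delta(i)/2}\le1$ for $q\in U$ and small $\delta$. Under these $q$, the process $e^{-\langle x,g_\delta\rangle/2}$ is a supermartingale. Acceptance requires it to exceed $e^{L/4}$, so $\beta\le\delta^{1/4}$ on $U$.

Let $h(q)=\beta(q)+\kappa\delta\,\mathbb E_q\tau$. On $U$, the first two derivatives of the probability of a word of length $n$ are at most $O(n^2)$ times that probability. The tail bound of Lemma 4.4(b) permits termwise differentiation. By the Cauchy-Schwarz inequality, the first two derivatives of $h$ are bounded on $U$ by
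$$O\Big(\sqrt{\beta(q)\,\mathbb E_q\tau^4}+\delta\,\mathbb E_q\tau^3\Big)=O(\delta^{1/8}L^4+\delta L^6)\to0.$$
Shrink $U$ so that nondegeneracy holds on it. For small $\delta$, the function $h-c$ then has a unique maximizer on $Q\cap U$. So $\sigma_\delta$ is a point mass. Bayes tests between two simple hypotheses are SPRTs [2, 21], and Lemma 4.4(a) places the thresholds on opposite sides of $0$.

**(b)** Suppose that along the sequence the equilibrium test is an SPRT. Rescale its statistic to $\langle x,g_\delta\rangle$, with lower threshold $-L$ and upper threshold $u_\delta$. The increments of $W_{\sigma_\delta}$ are bounded, so by Lemma 4.4(a) the test never stops before time $\eta L$, for some $\eta>0$. In particular $g_\delta$ is finite.

For $\mu$ near $p$ we have $\langle\mu,\ell_s\rangle<0$ for all $s\in Q$. So (B.8) gives
$$G(t\mu)=-tm(\mu)\quad\text{whenever }tm(\mu)\le1+b_0.\tag{B.9}$$
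Take an infinite word whose counts at time $n$ are $n\mu+O(1)$. All its prefixes have positive probability, so Lemma 4.4(a) applies to it. The test accepts at time $(1+o(1))L/m(\mu)$, and its statistic then equals $-L+O(\|g_\delta\|)$. Hence
$$\langle\mu,g_\delta\rangle=\langle\mu,\ell_{q^*}\rangle+o(1+\|g_\delta\|).$$
Using $d$ linearly independent such $\mu$ gives $g_\delta\to\ell_{q^*}$. Repeating a symbol $i$ with $\ell_{q^*}(i)>0$ shows that $u_\delta\to\infty$, since the test does not stop before $\eta L$.

By (B2), there is $q$ with $c(q)<1$ and $m(q)>0$. Under $q$ the statistic has bounded increments and drift tending to $-m(q)<0$. So $\beta(q)\to1$, which contradicts $\beta(q)\le c(q)+o(1)$.

**(c)** By (2.1), $G(tq^*)=tD(q^*\|p)$. Together with (B.9), this shows that $\tau/L$ converges in probability to $1/D(q^*\|p)$ under the attacker's mixture, and to $1/D(p\|q^*)$ under $p$. Fatou's lemma gives the lower bound on the loss.

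For the upper bound, let the defender deviate to the test that stops when $|W_{\sigma_\delta}|\ge L$. By a change of measure, its false alarm probability and its average miss probability are at most $\delta$. Its stopping time has the same limits in probability.

For a large constant $T$, we have $G(Tp)<-1$ and $G(Tq^*)>1$. Hoeffding's inequality gives $\mathbb P(\tau>TL)\le\delta^{\eta'}$ for some $\eta'>0$, under $p$ and uniformly in a neighborhood of $q^*$. By (B.8), the remaining attacks have total mass at most $\delta$ for small $\delta$.

Since $\mathbb E\tau^2=O(L^4)$, the event $\{\tau>TL\}$ contributes $o(1)$ to both expected sample sizes. Bounded convergence completes the proof. ∎

### B.8 Proofs of Theorems A.1 and A.2

In both problems the test compares $W_{\sigma_n}/n$ with a threshold $\theta_n$. The test neither always accepts nor always rejects, so $\theta_n$ is bounded. Pass to a subsequence with $\theta_n\to\theta$ and a limit profile $(S,I)$. Define $F$ as before, and put $b=I+\theta$. For $s_n\to s$, the probability $\beta_n(s_n)$ tends to $1$ if $F(s)<\theta$, and to $0$ if $F(s)>\theta$.

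**Theorem A.1.** The ball test is feasible for large $n$. As in B.2, we get $I(q^*)=0$, $S\subseteq K$, $F\ge\theta$ on $K$, and $F\le\theta$ on $S'=S\setminus\{q^*\}$. The last inequality gives $b(s)\ge D(s\|p)>0$ on $S'$.

By the Neyman-Pearson lemma $\alpha=\varepsilon$, so $F(p)=\theta$. Each term of $F(p)$ coming from $S'$ is below $\theta$. Hence $\theta=\langle p,\ell_{q^*}\rangle=-D(p\|q^*)$.

It follows that $S'=S\cap P_0$. The inequalities for $F$ give (i) and (ii) of Lemma 4.3, since the term of $q^*$ is below $\theta$ on $P_0^\circ$. Therefore $S'=\{q_1,\dots,q_N\}$ and $I(q_j)=\lambda_j-\theta$.

**Theorem A.2.** We have $F\ge\theta$ on $Q$ because $\varepsilon<1$, and $F\le\theta$ on $S$ because $\varepsilon>0$. Lemma 4.3 with $S'=S$ gives $S=\{q_1,\dots,q_N\}$ and $I(q_j)=\lambda_j-\theta$. Since $\min I=0$, we have $\theta=\lambda_1$.

In both cases $\{F\le\theta\}=P_N$ and $\{F<\theta\}=P_N^\circ$, which gives the convergence of the regions. ∎

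### B.9 Proof of Theorem A.3

The minimax risk is $e^{-nE+o(n)}$. The maximum likelihood rule gives the upper bound, and Chernoff's theorem for a closest rival pair gives the lower bound. A minimax rule is Bayes for every least favorable prior, and attains the minimax risk on its support.

Pass to a subsequence with constant support $S$ and limiting weight exponents $I$. The method of types gives two conditions.

- **(M1)** For each $s\in S$, some $\mu_s$ with $D(\mu_s\|s)\le E$ lies in $V_I(s')$ for a rival $s'$ of $s$.
- **(M2)** If $q\in\Theta$ and $D(\nu\|q)<E$, then $\nu\in V_I(s)$ for some $s$ with the label of $q$.

By (N), the rival pair attaining $E$ is almost always unique. This gives a third condition.

- **(M3)** If two rivals both satisfy $D(\mu\|\cdot)\le E$, they are the initial pair, and both divergences equal $E$.

Put $T=\{J<\infty\}$. We show by induction that $I=J$ on $T$. We also show that, for $s\in T$, the cell $V_I(s)$ has nonempty interior and contains a point with $D(\cdot\|s)\le E$. Note that $V_I(s)\subseteq V_J(s)$ for such $s$.

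**Initial step.** Take $s$ with $I(s)=0$. By (M1), $D(\mu_s\|s')+I(s')\le E$ for a rival $s'$. By (M3), $\{s,s'\}$ is the initial pair, $I(s')=0$, and $\mu_s$ lies in exactly these two cells. By (M2), nearby points with $D(\cdot\|s)<E$ lie in $V_I(s)$. The same holds for $s'$.

**Lower bound on the remaining weight exponents.** If $S\neq T$, let $s$ minimize $I$ on $S\setminus T$. The rival $s'$ in (M1) belongs to $T$. Otherwise $I(s)\le I(s')<\infty$ would give $D(\mu_s\|s')\le E$, contrary to (M3).

So $(s,\mu_s)$ is a candidate of level at most $E+I(s)$. If there is no candidate, then $S=T$. Otherwise, with $\lambda$ the least level, $I\ge\lambda-E$ off $T$.

**Genericity.** Fix the ordered list $T$ and the positions of its members. For $s'\in T$, the functions
$$q\mapsto D(V_J(s')\|q),\qquad q\mapsto\min\{D(\mu\|s'):\mu\in V_J(s'),\ D(\mu\|q)\le E\}$$
are convex. The first has infimum $0$. The second has infimum at most $E$ by the induction hypothesis, and exceeds $E$ at unused rivals of $s'$ by (M3).

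By (N) and Fubini's theorem, outside a null set, the first function differs from $E$ at every unused $q$, and only one $q$ attains the level $\lambda$.

**The next weight.** Let $(q,\mu)$ be a best candidate, with $\mu\in V_J(s')$ for a rival $s'\in T$. We have $D(\mu\|s')>E$, while the convex cell $V_J(s')$ contains a point of divergence at most $E$ from $s'$. Moving towards that point lowers the level, so $D(\mu\|q)=E$.

Let $O$ be the open set of interior points $\nu$ of $V_J(s')$ with $D(\nu\|q)<E$. By genericity and convexity, $\mu$ lies in its closure. By (M2), each point of $O$ lies in a cell $V_I(s)$ with the label of $q$. Here $s\notin T$, because an interior point of $V_J(s')$ lies in no other cell of $J$.

If such a cell contains $\mu$, then $D(\mu\|s)\le\lambda-I(s)\le E$. So $(s,\mu)$ is a best candidate, and $s=q$. Cells are closed and finite in number, so $V_I(q)$ contains $\mu$ and all nearby points of $O$. Thus $E+I(q)\le\lambda$, and the lower bound gives $I(q)=\lambda-E$.

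This completes the induction. Every subsequential limit therefore has $S=\{J<\infty\}$ and $I=J$, which proves part 1. On the interior of $V_J(s)$, the point $s$ is the unique minimizer in $H_J$. Part 2 follows because minimax rules are Bayes. ∎
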